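\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\title{Optimal Strategies for Parity Games under Unitary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-telepathy game can be won with certainty by entangled players, but not by classical ones. Fial\'ik computed how the usual strategy for the Mermin-GHZ game degrades when one player misses her rotation angles. He asked for the best strategy under such noise and for extensions to other games. We first allow any shared state and any circuits that act on one qubit or contain at most one non-diagonal rotation. For these strategies we find the exact optimum of the Mermin-GHZ game with three arbitrary levels of random noise, and that of Mermin's $n$-player game with a common level of random or systematic noise. For the extended parity game we find the exact exponential rate of the optimal bias. With enough inputs, it exceeds the classical rate at every nonzero visibility. We then allow arbitrary circuits. We bound their losing probability from below in every two-player pseudo-telepathy game and in Mermin's game, and show that the exponent of this bound is attained in Mermin's game and in the magic square game.
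\end{abstract}

\section{Introduction}

Players who share an entangled state can coordinate their answers in ways that shared random bits do not allow. In an \emph{$n$-player game}, a question $(x_1,\dots,x_n)$ is drawn uniformly from a finite set called the \emph{promise}, and player $j$ receives $x_j$. The players answer without communicating, and they win if the question and the answers satisfy a fixed relation. The \emph{success} of a strategy is its winning probability $P$, and its \emph{bias} is $2P-1$. In a \emph{pseudo-telepathy game}, success $1$ is possible with entanglement and impossible without it \cite{qp}.

Fial\'ik \cite{fialik} studied the usual strategy for the three-player Mermin-GHZ game when one player performs her two rotations with wrong angles. For independent errors that are uniform on $[-\delta,\delta]$, his most general formula simplifies to
\begin{equation}\label{old}
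P=\frac{2+\eta+\eta^2}{4},\qquad \eta=\frac{\sin\delta}{\delta}.
\end{equation}
This falls to the classical value $3/4$ at $\eta=(\sqrt5-1)/2$. He left three problems open: to find better strategies and an upper bound on their success, to treat Mermin's $n$-player parity game \cite{mermin} and the extended parity game \cite{bhmr}, and to treat other games. We address all three in his gate model.

The first three results below concern \emph{basic} strategies, defined in the next section. They include all strategies with one qubit per player, which is the setting of \cite{fialik}.
\begin{enumerate}
\item We find the optimal success in the Mermin-GHZ game for any three noise levels. With one noisy player, (\ref{old}) is replaced by $\max\{(3+\eta)/4,\ \cos^2(\pi/8)\}$.
\item In Mermin's game with all $n$ players noisy, the optimal success is
\[
\frac12+\max\Big\{2^{-\lceil n/2\rceil},\ \frac{(1+\eta)^n+(1-\eta)^n}{2^{n+1}}\Big\}.
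\]
With $\eta=\cos\delta$, this is also the optimal guarantee against unknown systematic errors of size at most $\delta$.
\item In the extended parity game with $M$ inputs per player, we determine the optimal bias up to a factor $2M$. It exceeds the classical bias by a factor exponential in $n$ exactly when $\eta>\tan(\pi/4M)$.
\item For arbitrary circuits with at most $L$ non-diagonal rotations each, the least losing probability in Mermin's game and in the magic square game is $(1-\eta^2)^{L/2}e^{O(\sqrt L)}$.
\end{enumerate}

Much of the earlier work on noise evaluates the usual strategy. If each output is flipped with probability $(1-\eta)/2$, that strategy keeps an advantage in Mermin's game for large $n$ when $\eta>1/\sqrt2$ \cite{bm,bbt}. Coherent and incoherent measurement errors are treated in \cite{wang}, and unitary noise in the magic square game in \cite{fialik2}. Mermin values for particular settings of unequal sharpness occur in work on nonlocality sharing \cite{shen}. It is also known that GHZ states can be made more robust by a local change of basis \cite{caa}, and that they violate suitable Bell inequalities under any incomplete dephasing \cite{lpbz,caac}.

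The upper bounds closest to ours are those for two or three qubits measured with prescribed strengths \cite{hall,siddiqui}, and the noiseless Mermin bounds in which some parties are classical \cite{collins,he}. Our main contribution is a set of matching upper bounds under noise that hold for any number of players and for registers of any size.

Section 2 defines the model and Section 3 describes the games. Sections 4 and 5 treat basic strategies, and Section 6 treats arbitrary circuits.

\section{Strategies in the Presence of Unitary Noise}

Each player holds a finite register of qubits. The players share a random variable with finitely many values, and an arbitrary state which may depend on it. Given the input and the random variable, a player runs a circuit, measures the register in the computational basis, and processes the result classically.

As in \cite{fialik}, circuits consist of CNOT gates and rotations $R_\sigma(\theta)=e^{-i\theta\sigma/2}$ with $\sigma\in\{X,Y,Z\}$. Every rotation that is executed has angle $\theta+\epsilon$ in place of $\theta$. The shared state, the CNOT gates and the final measurement are perfect. We call rotations about $X$ or $Y$ \emph{transverse}. A circuit is \emph{basic} if its register is a single qubit, or if it contains at most one transverse rotation. Its length is unrestricted in both cases. A strategy is basic if all its circuits are.

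\emph{Random errors} are independent and symmetrically distributed. Those of player $j$ have \emph{visibility} $\eta_j=\mathbb E\cos\epsilon\in[0,1]$. The uniform distribution on $[-\delta,\delta]$, with $\delta\le\pi$, has visibility $\sin\delta/\delta$. Our upper bounds do not use the noise in $Z$ rotations, and our strategies contain no $Z$ rotations. So the theorems also hold when these rotations have a different noise level.

\emph{Systematic errors with bounds} $\delta_j\le\pi/2$ assign a constant in $[-\delta_j,\delta_j]$ to each rotation of each circuit of player $j$. Known constants could simply be subtracted. We therefore take them to be unknown, and define the success of a strategy as its minimum over all assignments.

\begin{lemma}\label{sys}
The success of a strategy under systematic errors with bounds $\delta_j$ is at most its success under random errors equal to $\pm\delta_j$, which have visibilities $\cos\delta_j$.
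\end{lemma}
\begin{proof}
Choose every constant of player $j$ independently and uniformly from $\{-\delta_j,\delta_j\}$. The average winning probability is the success under these random errors, and the minimum is at most the average.
\end{proof}

Fix the shared random variable and suppose that a player outputs one bit $a$. The \emph{observable} of the player on a given input is the Hermitian matrix whose expectation is the mean of $(-1)^a$, averaged over the random errors. By independence, the mean of $(-1)^{a_1+\dots+a_n}$ is the expectation of the tensor product of the observables.

Call a Hermitian matrix $A$ \emph{$\eta$-split} if the computational basis can be divided into \emph{exact} and \emph{noisy} vectors so that $A=D\oplus N$. Here $D$ acts on the span of the exact vectors and is diagonal with entries $\pm1$, while $N$ acts on the span of the noisy vectors and $\|N\|\le\eta$.

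\begin{lemma}\label{split}
Under random errors of visibility $\eta$, the observable of a basic circuit is $\eta$-split.
\end{lemma}
\begin{proof}
Averaged over its error, a rotation about $\sigma$ fixes $I$ and $\sigma$. It rotates the plane of the other two Pauli matrices and multiplies that plane by $\eta$.

Follow the observable backwards through the circuit. It starts as a diagonal matrix with entries $\pm1$, and CNOT gates and $Z$ rotations preserve this form. If there is no transverse rotation, we are done. Otherwise consider the last one. When we reach it, the observable is a direct sum, over the basis states of the other qubits, of blocks $\pm I$ and $\pm Z$ on the rotated qubit. The rotation fixes the blocks $\pm I$ and turns the blocks $\pm Z$ into blocks of norm $\eta$. The result is $\eta$-split.

If the register is one qubit, there is a single block, and the earlier gates fix $\pm I$ and do not increase norms. Otherwise the earlier gates permute the basis vectors and multiply them by phases. The permutation does not depend on the errors, so the split form survives these gates and the averaging.
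\end{proof}

\section{The Parity Games}

Let $n\ge3$ and let $M\ge2$ be a power of two. In the \emph{extended parity game}, the inputs lie in $\{0,\dots,M-1\}$ and the promise is that $M$ divides $\sum_jx_j$. The output bits must satisfy
\[
\sum_ja_j\equiv\frac1M\sum_jx_j\pmod 2 .
\]
The case $M=2$ is \emph{Mermin's game}. For $M=2$ and $n=3$ it is the \emph{Mermin-GHZ game}.

Let $A_{j,x}$ be the observable of player $j$ on input $x$. In Mermin's game the success is
\begin{equation}\label{V}
P=\frac12+\frac{V}{2^n},\qquad V=\operatorname{Re}\Big\langle\bigotimes_{j}T_j\Big\rangle,\qquad T_j=A_{j,0}+iA_{j,1},
\end{equation}
as one sees by expanding the product. For deterministic classical players $T_j=\pm1\pm i$, so the classical maximum of $V$ is $2^{\lfloor n/2\rfloor}$.

We use the following notation for strategies. Put $\sigma(\alpha)=\cos\alpha\,Z+\sin\alpha\,X$. The empty circuit measures $\sigma(0)$ without error. The circuit $R_Y(-\alpha)$ ideally measures $\sigma(\alpha)$, and under random errors its observable is $\eta\sigma(\alpha)$. The vectors $u=(|0\rangle+i|1\rangle)/\sqrt2$ and $v=(|0\rangle-i|1\rangle)/\sqrt2$ satisfy $\sigma(\alpha)u=e^{i\alpha}v$ and $\sigma(\alpha)v=e^{-i\alpha}u$. In the $m$-qubit state $\Psi_\varphi=(u^{\otimes m}+e^{i\varphi}v^{\otimes m})/\sqrt2$ we therefore have
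\begin{equation}\label{ghz}
\langle\sigma(\alpha_1)\otimes\dots\otimes\sigma(\alpha_m)\rangle=\cos(\alpha_1+\dots+\alpha_m-\varphi).
\end{equation}

In the \emph{one-rotation strategy} for Mermin's game, the players share $\Psi_0$. Each applies no gate on input $0$ and $R_Y(-\pi/2)$ on input $1$. For a set $S$ of players define
\begin{align*}
E(S)&=\sum_{\substack{x\in\{0,1\}^S\\ \text{even weight}}}\ \prod_{j\in S}\eta_j^{x_j}
=\frac12\Big[\prod_{j\in S}(1+\eta_j)+\prod_{j\in S}(1-\eta_j)\Big],\\
F(S)&=\frac12\max_{|c_j|\le2\eta_j}\Big[\prod_{j\in S}\sqrt{1+\eta_j^2+c_j}+\prod_{j\in S}\sqrt{1+\eta_j^2-c_j}\Big].
\end{align*}
By (\ref{ghz}), the one-rotation strategy has $V=E(\{1,\dots,n\})$. When $|S|=m$ and all visibilities equal $\eta$, we write
\[
E(S)=E_m(\eta)=\frac{(1+\eta)^m+(1-\eta)^m}{2}.
\]

\begin{lemma}\label{op}
Suppose that each player $j\in S$ has two $\eta_j$-split observables, and that no basis vector is exact for both. Let $T=\bigotimes_{j\in S}T_j$. Then, in every state,
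\[
\operatorname{Re}\langle T\rangle\le E(S)\qquad\text{and}\qquad|\langle T\rangle|\le F(S).
\]
If $|S|=m\ge2$ and all visibilities equal $\eta$, then $F(S)\le E_m(\eta)$.
\end{lemma}
\begin{proof}
Let $P_{j,x}$ be diagonal, with entry $1$ on the exact vectors of $A_{j,x}$ and $\eta_j$ on its noisy vectors. Then $|A_{j,x}|\le P_{j,x}$, and so $\pm\bigotimes_jA_{j,x_j}\le\bigotimes_jP_{j,x_j}$. Hence $\operatorname{Re}\langle T\rangle$ is at most the largest entry of the diagonal matrix $\sum_x\bigotimes_jP_{j,x_j}$, where $x$ has even weight. On any basis vector, the pair of entries of $(P_{j,0},P_{j,1})$ is dominated by $(1,\eta_j)$ or by $(\eta_j,1)$. Each entry of the sum is thus at most $\frac12[\prod(1+\eta_j)\pm\prod(1-\eta_j)]$ for one of the two signs. This proves the first bound.

For the second bound, consider one player and drop the index $j$. We have $P_0^2+P_1^2\le1+\eta^2$ and $\|P_0P_1\|\le\eta$. Also $A_x^2\le P_x^2$, and $A_x=B_xP_x=P_xB_x$ for some $B_x$ with $\|B_x\|\le1$. Therefore
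\[
A_0^2+A_1^2\le1+\eta^2,\qquad \|A_0A_1\|=\|B_0P_0P_1B_1\|\le\eta .
\]
It follows that the Hermitian matrix $C_j=i[A_{j,0},A_{j,1}]$ has norm at most $2\eta_j$, and that
\[
T_j^\dagger T_j\le1+\eta_j^2+C_j,\qquad T_jT_j^\dagger\le1+\eta_j^2-C_j .
\]
Write $|T|=(T^\dagger T)^{1/2}$. The square root is operator monotone, so
\[
|T|+|T^\dagger|\le\bigotimes_j\sqrt{1+\eta_j^2+C_j}+\bigotimes_j\sqrt{1+\eta_j^2-C_j}\le2F(S).
\]
The last step holds because both products are diagonal in a product of eigenbases of the $C_j$.

We finish with the argument behind Kittaneh's numerical radius inequality \cite{kittaneh}. If $T=\sum_k\mu_k|a_k\rangle\langle b_k|$ is a singular value decomposition, then for every unit vector $\psi$,
\[
|\langle\psi|T|\psi\rangle|\le\sum_k\mu_k\frac{|\langle a_k|\psi\rangle|^2+|\langle b_k|\psi\rangle|^2}{2}
=\frac12\big\langle\psi\big|\big(|T^\dagger|+|T|\big)\big|\psi\big\rangle\le F(S).
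\]
Mixed states follow by convexity.

For equal visibilities, apply the inequality $\prod_jy_j^{1/2}\le\frac1m\sum_jy_j^{m/2}$ to both products in $F(S)$. This gives
\[
F(S)\le\frac12\max_{|c|\le2\eta}\big[(1+\eta^2+c)^{m/2}+(1+\eta^2-c)^{m/2}\big].
\]
For $m\ge2$ the bracket is convex in $c$. Its maximum is at $c=\pm2\eta$, where it equals $2E_m(\eta)$.
\end{proof}

\begin{lemma}\label{blocks}
Under random errors, every basic strategy for Mermin's game satisfies
\[
V\le\max\Big\{2^{\lfloor n/2\rfloor},\ E(\{1,\dots,n\}),\ \max_{2\le|S|<n}2^{(n-|S|)/2}F(S)\Big\}.
\]
\end{lemma}
\begin{proof}
We may fix the shared random variable. The observables are split by Lemma \ref{split}. A basis vector that is exact for both observables of player $j$ is a common eigenvector, and $T_j$ acts on it as a scalar $\pm1\pm i$. The span $K_j$ of the remaining basis vectors is invariant under both observables, and on $K_j$ they satisfy the hypothesis of Lemma \ref{op}.

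Thus $\bigotimes_jT_j$ is a direct sum of blocks, and it suffices to bound $V$ in each block. In a block, the players of some set $S$ are restricted to their spaces $K_j$, and each other player contributes a scalar of modulus $\sqrt2$. If $|S|\le1$, then $V$ is reproduced by independent random classical answers, so $V\le2^{\lfloor n/2\rfloor}$. If $|S|=n$, we use the first bound of Lemma \ref{op}. In the remaining cases we use the second.
\end{proof}

\section{Errors in the Mermin-GHZ Game and in Mermin's Game}

\subsection{Random errors}

\begin{theorem}\label{three}
Let the players of the Mermin-GHZ game have random errors with visibilities $\eta_1\ge\eta_2\ge\eta_3$. The optimal success of a basic strategy is
\[
\frac12+\frac18\max\Big\{2,\ \ 1+\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3,\ \ \sqrt{2(1+\eta_1^2)(1+\eta_2^2)}\Big\}.
\]
It is attained with at most one qubit and one rotation per player.
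\end{theorem}
\begin{proof}
The Cauchy--Schwarz inequality gives $F(\{j,k\})\le\sqrt{(1+\eta_j^2)(1+\eta_k^2)}$. The upper bound now follows from Lemma \ref{blocks} and (\ref{V}).

The first term is attained classically, and the second by the one-rotation strategy. It remains to attain the third when it exceeds $2$. In that case $(1+\eta_1)(1+\eta_2)\ge(1+\eta_1^2)(1+\eta_2^2)>2$, so
\begin{equation}\label{range}
\frac{1-\eta_1}{1+\eta_1}<\eta_2\le1 .
\end{equation}

Let player $3$ always answer $0$, so that $T_3=1+i$. This leaves a CHSH expression with unequal measurement strengths, of the kind studied in \cite{hall}. Players $1$ and $2$ share $\Psi_\varphi$ and use $A_{j,0}=Z$ and $A_{j,1}=\eta_j\sigma(\alpha_j)$. With $z_j=i\eta_je^{i\alpha_j}$ we have $T_ju=(1+z_j)v$ and $T_jv=(1-\bar z_j)u$. The best choice of $\varphi$ gives
\begin{align*}
V&=\tfrac12\big|(1+i)(1+z_1)(1+z_2)+(1-i)(1-z_1)(1-z_2)\big|\\
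&=\big|(1+iz_1)+iz_2(1-iz_1)\big| .
\end{align*}
The best choice of $\alpha_2$ makes this $p+\eta_2q$, where $p=|1+iz_1|$ and $q=|1-iz_1|$. As $\alpha_1$ varies, $q/p$ takes every value between $(1-\eta_1)/(1+\eta_1)$ and $1$. By (\ref{range}) we can arrange $q/p=\eta_2$. Then
\[
V=\sqrt{1+\eta_2^2}\,\sqrt{p^2+q^2}=\sqrt{2(1+\eta_1^2)(1+\eta_2^2)}.\qedhere
\]
\end{proof}

If only one player is noisy, the optimum is $\max\{(3+\eta)/4,\cos^2(\pi/8)\}$. The first term exceeds (\ref{old}) by $(1-\eta^2)/4$. The second is the known value for two entangled players and one classical player \cite{collins}, and it is optimal exactly when $\eta\le\sqrt2-1$. In particular, noise at one player never removes the quantum advantage.

\begin{theorem}\label{many}
Let all $n\ge3$ players of Mermin's game have random errors with visibility $\eta$. The optimal success of a basic strategy is
\[
\omega_n(\eta)=\frac12+\max\Big\{2^{-\lceil n/2\rceil},\ \frac{(1+\eta)^n+(1-\eta)^n}{2^{n+1}}\Big\}.
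\]
\end{theorem}
\begin{proof}
The two terms are attained by a classical strategy and by the one-rotation strategy. For real $m\in[1,n]$ put $g(m)=2^{(n-m)/2}E_m(\eta)$. Lemmas \ref{op} and \ref{blocks} give
\[
V\le\max\{2^{\lfloor n/2\rfloor},\,g(2),\dots,g(n)\}.
\]
The function $g$ is a sum of exponentials with nonnegative coefficients, so it is convex. Hence $g(m)\le\max\{g(1),g(n)\}$. Finally, $g(1)=2^{(n-1)/2}\le2^{\lfloor n/2\rfloor}$ and $g(n)=E_n(\eta)$.
\end{proof}

Basic strategies therefore beat classical ones exactly when $E_n(\eta)>2^{\lfloor n/2\rfloor}$. For $n=3$ this means $\eta>1/\sqrt3$, and as $n$ grows the threshold tends to $\sqrt2-1\approx0.41$. The usual strategy has one more noisy rotation on each input and gives $V=\eta^nE_n(\eta)$. Its threshold tends to the positive root of $\eta(1+\eta)=\sqrt2$, which is about $0.79$.

\subsection{Systematic errors}

\begin{theorem}\label{systhm}
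Let $0\le\delta\le\pi/2$. If all players of Mermin's game have systematic errors with bound $\delta$, the optimal success of a basic strategy is $\omega_n(\cos\delta)$. If $n=3$ and only one player has such errors, it is $\max\{(3+\cos\delta)/4,\ \cos^2(\pi/8)\}$.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemma \ref{sys} and Theorems \ref{three} and \ref{many}. The classical value and the value $\cos^2(\pi/8)$ are attained without executing any faulty rotation.

For the remaining terms we modify the one-rotation strategy by a random Pauli frame, a device known from randomized compiling \cite{we}. The players share independent uniform bits $r_j$ and the state $(Z^{r_1}\otimes\dots\otimes Z^{r_n})\Psi_0$. On input $1$, player $j$ adds $r_j$ to the measured bit.

The circuit on input $1$ does not depend on $r_j$. It therefore measures $\sigma(\pi/2+\epsilon_j)$ for one constant $\epsilon_j$. Referred to the state $\Psi_0$, the observable on input $0$ is still $Z$, and on input $1$ it is
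\[
(-1)^{r_j}Z^{r_j}\sigma(\pi/2+\epsilon_j)Z^{r_j}=\sigma\big(\pi/2+(-1)^{r_j}\epsilon_j\big).
\]
Its average over $r_j$ is $\cos\epsilon_j\,X$. Hence $V=\sum_x\prod_j(\cos\epsilon_j)^{x_j}$, summed over $x$ of even weight. Since $\cos\epsilon_j\ge\cos\delta\ge0$, this is at least $E_n(\cos\delta)$ in the first case and at least $2+2\cos\delta$ in the second.
\end{proof}

When all players are faulty, an advantage can thus be guaranteed exactly when $E_n(\cos\delta)>2^{\lfloor n/2\rfloor}$. The tolerable error per player tends to $\arccos(\sqrt2-1)$ as $n$ grows.

\section{Errors in the Extended Parity Game}

For integers $0\le t\le M$ put
\[
s_t=\frac{\sin(\pi t/2M)}{\sin(\pi/2M)},\qquad\text{and let}\qquad
\lambda_M(\eta)=\frac1M\max_{0\le t\le M}\big[s_t+\eta(M-t)\big].
\]
The number $s_t$ is the modulus of a sum of $t$ consecutive $2M$-th roots of unity. In particular $s_t\le t$ and $\lambda_M(\eta)\le1$.

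\subsection{Random errors}

\begin{theorem}\label{ext}
Under random errors with visibilities $\eta_1,\dots,\eta_n$, the optimal bias $\beta$ of a basic strategy for the extended parity game satisfies
\[
\frac12\prod_{j=1}^n\lambda_M(\eta_j)\le\beta\le M\prod_{j=1}^n\lambda_M(\eta_j).
\]
\end{theorem}
\begin{proof}
For the upper bound, fix the shared random variable. We pass to Fourier coefficients, as is usual for classical bounds in GHZ tests with many settings (compare \cite{zukowski}). Let $\zeta=e^{i\pi/M}$ and let $k$ run over the $M$ odd residues modulo $2M$. The sum $\sum_k\zeta^{ky}$ equals $M(-1)^{y/M}$ if $M$ divides $y$, and it vanishes otherwise. There are $M^{n-1}$ questions, so the bias is
\[
\sum_k\Big\langle\bigotimes_j\hat A_j(k)\Big\rangle,\qquad \hat A_j(k)=\frac1M\sum_{x=0}^{M-1}\zeta^{kx}A_{j,x}.
\]
It suffices to prove $\|\hat A_j(k)\|\le\lambda_M(\eta_j)$.

Drop the index $j$. By Lemma \ref{split} we can write $A_x=D_x+N_x$, with both parts extended by zero. Let $t_e$ be the number of inputs for which the basis vector $e$ is exact. Since $k$ is invertible modulo $M$, the entry at $e$ of the diagonal matrix $\sum_x\zeta^{kx}D_x$ is a sum of $t_e$ distinct $2M$-th roots of unity. The projection of such a sum on any direction is largest for consecutive roots. So this entry has modulus at most $s_{t_e}$.

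For unit vectors $a,b$ put $w_e=(|a_e|^2+|b_e|^2)/2$. Then $\sum_ew_e=1$, $|a_eb_e|\le w_e$, and
\[
|\langle a|N_x|b\rangle|\le\eta\sum_{e\text{ noisy for }x}w_e .
\]
Adding the contributions gives the required estimate:
\[
M|\langle a|\hat A(k)|b\rangle|\le\sum_ew_e\big[s_{t_e}+\eta(M-t_e)\big]\le M\lambda_M(\eta).
\]

For the lower bound, let $t_j$ attain the maximum in $\lambda_M(\eta_j)$, and put
\[
\alpha_{j,x}=\frac\pi M\Big(x-\frac{t_j-1}2\Big),\qquad \kappa=\sum_{j<n}\frac{\pi(t_j-1)}{2M}.
\]
All players share a uniformly random $\varphi\in\{0,\pi/2\}$, and the first $n-1$ share $\Psi_\varphi$. On input $x$, player $j<n$ applies no gate if $x<t_j$, and applies $R_Y(-\alpha_{j,x})$ otherwise. Player $n$ answers classically, so that $(-1)^{a_n}$ has mean $\cos(\pi x_n/M+\kappa+\varphi)$.

Let $f_j(x)=1$ for $x<t_j$ and $f_j(x)=\eta_je^{i\alpha_{j,x}}$ otherwise. Write $f=\prod_{j<n}f_j(x_j)$ and $\alpha=\sum_{j<n}\alpha_{j,x_j}$. By (\ref{ghz}), the product of the first $n-1$ output signs has mean $\operatorname{Re}(e^{-i\varphi}f)$. By the promise,
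\[
(-1)^{\sum_jx_j/M}\cos(\pi x_n/M+\kappa+\varphi)=\cos(\varphi-\alpha).
\]
The average of $\cos(\varphi-\alpha)\operatorname{Re}(e^{-i\varphi}f)$ over $\varphi$ is $\frac12\operatorname{Re}(e^{-i\alpha}f)$. The inputs $x_1,\dots,x_{n-1}$ are independent and uniform, so the bias is
\begin{equation}\label{mu}
\frac12\operatorname{Re}\prod_{j<n}\mu_j,\qquad \mu_j=\frac1M\sum_xe^{-i\alpha_{j,x}}f_j(x).
\end{equation}
The angles $\alpha_{j,x}$ with $x<t_j$ are symmetric about $0$. Hence $\mu_j=[s_{t_j}+\eta_j(M-t_j)]/M=\lambda_M(\eta_j)$. The claim follows because $\lambda_M(\eta_n)\le1$.
\end{proof}

Classical strategies need no rotations, so the upper bound with all $\eta_j=0$ applies to them. The lower-bound strategy for $\eta_j=0$ has $t_j=M$ and uses no gates, so it can be played classically. The classical bias thus lies between $\frac12\lambda_M(0)^n$ and $M\lambda_M(0)^n$. Since $s_t$ is increasing and concave, $\lambda_M(\eta)>\lambda_M(0)$ holds exactly when
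\[
\eta>s_M-s_{M-1}=\tan\frac{\pi}{4M}.
\]
For a common visibility above this threshold, the ratio of the optimal basic bias to the classical bias grows exponentially in $n$. At or below the threshold, the ratio is at most $2M$. Moreover,
\[
\lim_{M\to\infty}\lambda_M(\eta)=\frac2\pi\max_{0\le\tau\le\pi/2}\Big[\sin\tau+\eta\Big(\frac\pi2-\tau\Big)\Big]
=\frac2\pi\Big(\sqrt{1-\eta^2}+\eta\arcsin\eta\Big),
\]
which is strictly increasing in $\eta$. So if $M$ tends to infinity with $n$ and $M\le n$, the ratio grows exponentially for every fixed $\eta>0$. For uniform errors this covers every bound $\delta<\pi$.

\subsection{Systematic errors}

\begin{theorem}
Under systematic errors with bounds $\delta_j\le\pi/2$, the inequalities of Theorem \ref{ext} hold with $\eta_j=\cos\delta_j$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma \ref{sys}. For the lower bound, take the strategy above with $\eta_j=\cos\delta_j$. Consider a player $j<n$ and drop the index. On input $x\ge t$ the player measures $\sigma(\alpha_x+\epsilon_x)$ with $|\epsilon_x|\le\delta$. The corresponding factor in (\ref{mu}) is
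\[
\mu=\frac1M\Big(s_t+\sum_{x\ge t}e^{i\epsilon_x}\Big).
\]
With probability $1/2$, independently for each player, make the following change. The shared state is prepared with an extra $Z$ on the player's qubit. On input $x\ge t$, the player runs the circuit of $x'=M+t-1-x$ and flips the answer.

Since $\alpha_{x'}=\pi-\alpha_x$, the observable referred to $\Psi_\varphi$ becomes
\[
-\sigma(-\alpha_{x'}-\epsilon_{x'})=\sigma(\alpha_x-\epsilon_{x'}).
\]
The map $x\mapsto x'$ permutes $\{t,\dots,M-1\}$, so $\mu$ is replaced by $\bar\mu$. After averaging, the factor is $\operatorname{Re}\mu\ge\lambda_M(\cos\delta)$.
\end{proof}

For a common bound $\delta$, the advantage in bias is therefore exponential exactly when $\cos\delta>\tan(\pi/4M)$.

\section{Errors in Arbitrary Circuits}

We now allow any number of qubits, CNOT gates and $Z$ rotations, together with at most $L\ge1$ transverse rotations in each circuit. All errors in this section are random. Jones, Linden and Skrzypczyk \cite{jls} showed that no ancillary state lets gates which only permute the basis up to phases implement a Hadamard gate. The next theorem limits what $L$ noisy rotations add to such gates in a game. Its proof treats a noisy gate as a classical mixture of channels, an idea used in metrology \cite{dkg}.

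\begin{theorem}\label{lower}
Suppose that a game is lost with probability at least $\gamma>0$ by every quantum strategy in which all measurement operators of player $1$ are diagonal. Let player $1$ have visibility $\eta<1$ and use at most $L$ transverse rotations in each circuit. Then, for any shared state and any measurements of the other players, the losing probability is at least
\[
\frac\gamma2\,(1-\eta^2)^{L/2}\Big(\frac{1-\eta}{1+\eta}\Big)^{h},\qquad h=\sqrt{\frac L2\ln\frac2\gamma}.
\]
\end{theorem}
\begin{proof}
Fix $\sigma\in\{X,Y\}$. For $|w|\le1$, let $\Phi_w$ be the qubit channel that multiplies the two off-diagonal entries in the eigenbasis of $\sigma$ by $w$ and $\bar w$, ordered so that $\Phi_{e^{i\theta}}$ is the rotation by $\theta$. It depends affinely on $w$. For real $w$ it is a mixture of the identity and conjugation by $\sigma$.

The noisy rotation by $\theta$ is $\Phi_{\eta e^{i\theta}}$. Put $w_\pm=\eta\cos\theta\pm i\sin\theta$. Then $|w_\pm|\le1$ and
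\[
\Phi_{\eta e^{i\theta}}=\frac{1+\eta}2\Phi_{w_+}+\frac{1-\eta}2\Phi_{w_-},\qquad
\frac12\Phi_{w_+}+\frac12\Phi_{w_-}=\Phi_{\eta\cos\theta}.
\]
The weights do not depend on $\theta$ or $\sigma$. We may therefore draw $L$ independent bits $b_1,\dots,b_L$ in advance, each equal to $1$ with probability $(1-\eta)/2$. In whichever circuit player $1$ runs, the $i$-th transverse rotation acts as $\Phi_{w_+}$ if $b_i=0$ and as $\Phi_{w_-}$ if $b_i=1$. Let $q(b)\in[0,1]$ be the losing probability given $b$.

If $b$ were uniform, every transverse rotation would become a mixture of the identity and a Pauli matrix. All gates of player $1$ would then map diagonal operators to diagonal operators, so the measurement operators of this player would be diagonal. Hence $2^{-L}\sum_bq(b)\ge\gamma$.

Let $|b|$ be the number of ones in $b$. By Hoeffding's inequality, the fraction of strings with $|b|>L/2+h$ is at most $e^{-2h^2/L}=\gamma/2$. Therefore
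\[
2^{-L}\sum_{|b|\le L/2+h}q(b)\ge\frac\gamma2 .
\]
Each string in this sum has true probability
\[
2^{-L}(1-\eta^2)^{L/2}\Big(\frac{1-\eta}{1+\eta}\Big)^{|b|-L/2}\ge2^{-L}(1-\eta^2)^{L/2}\Big(\frac{1-\eta}{1+\eta}\Big)^{h},
\]
and the theorem follows.
\end{proof}

The hypothesis holds in every two-player pseudo-telepathy game, with $\gamma$ equal to the least classical losing probability. Indeed, if one player's measurements are diagonal, that register can be measured before the game. Given the result, the two answers are independent, so the strategy is classical.

\begin{theorem}
Consider Mermin's game with a fixed $n\ge3$, or the magic square game. Let every player have visibility $\eta\in(0,1)$. Let $e_L$ be the infimum of the losing probability over all strategies with at most $L$ transverse rotations in each circuit. Then
\[
\ln e_L=\frac L2\ln(1-\eta^2)+O(\sqrt L)\qquad\text{as }L\to\infty .
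\]
\end{theorem}
\begin{proof}
The magic square game is a two-player pseudo-telepathy game, so Theorem \ref{lower} applies to it. In Mermin's game, suppose that the observables of player $1$ are diagonal. Then $T_1$ is diagonal, with entries of modulus at most $\sqrt2$. Any observable of another player has norm at most $1$, so it is $1$-split with all vectors noisy. Lemma \ref{op} gives $V\le\sqrt2\,E_{n-1}(1)=2^{n-3/2}$. Thus Theorem \ref{lower} applies with $\gamma=\sin^2(\pi/8)$. This proves the lower bound on $e_L$ for both games.

For the upper bound we use the standard repeated measurement of $X$ (see, for example, \cite{sahu}). Include $L-1$ ancillas in the state $|+\rangle$ in each register. A CNOT with an ancilla as control and the data qubit as target maps $|+\rangle|\pm\rangle$ to $|\pm\rangle|\pm\rangle$. Apply these gates, rotate all $L$ qubits by $R_Y(-\pi/2)$, measure them and take the majority. Each result differs from the ideal value of $X$ independently with probability $p=(1-\eta)/2$. The majority is therefore wrong or tied with probability at most $(4p(1-p))^{L/2}=(1-\eta^2)^{L/2}$. Using this measurement in the one-rotation strategy gives $e_L\le n(1-\eta^2)^{L/2}$ for Mermin's game.

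In the Mermin--Peres winning strategy for the magic square game (see \cite{qp}), each player holds two qubits. The answer is computed from the values of one of three commuting pairs:
\begin{align*}
\text{rows:}\quad&(Z_1,Z_2),\quad(X_2,X_1),\quad(Z_1X_2,X_1Z_2);\\
\text{columns:}\quad&(Z_1,X_2),\quad(Z_2,X_1),\quad(Z_1Z_2,X_1X_2).
\end{align*}
Absorb a Hadamard gate on the row player's second qubit into the shared state. The first list then becomes the second. A CNOT reduces the last pair of that list to $(Z_2,X_1)$. So each player needs one measurement of $Z$ and one of $X$, and $e_L\le2(1-\eta^2)^{L/2}$.
\end{proof}

For $0<\eta<1$, quantum players with large enough circuits thus beat classical ones in these games, but no finite circuit lets them win with certainty. Majority voting attains the best possible exponent.

\section{Conclusions and Open Problems}

Under unitary noise the usual strategy for the Mermin-GHZ game is not optimal. We have determined the optimum over basic strategies for this game and for Mermin's $n$-player game, and its exponential rate for the extended parity game. For arbitrary circuits we have determined the optimal error exponent in Mermin's game and in the magic square game.

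Two exact values remain unknown. One is the optimum for $n\ge4$ players with unequal visibilities, whose bias Theorem \ref{ext} gives only within a factor of $4$. The other is $e_L$ for $L\ge2$.

Our results also depend on the gate model of \cite{fialik}. They do not cover rotations about tilted axes, or noise in the shared state and the CNOT gates. Nor do the upper bounds cover systematic errors that are known to be equal in different rotations, where composite pulses can help \cite{bhc}. It would be interesting to find the optimal strategies in those settings.

\begin{thebibliography}{99}
\bibitem{qp} G. Brassard, A. Broadbent, A. Tapp, Quantum pseudo-telepathy, arXiv:quant-ph/0407221.
\bibitem{fialik} I. Fial\'ik, Unitary noise and the Mermin-GHZ game, GandALF 2010, arXiv:1006.1411.
\bibitem{mermin} N. D. Mermin, Extreme quantum entanglement in a superposition of macroscopically distinct states, Phys. Rev. Lett. 65 (1990), 1838.
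\bibitem{bhmr} H. Buhrman, P. H{\o}yer, S. Massar, H. R\"ohrig, Combinatorics and quantum nonlocality, Phys. Rev. Lett. 91 (2003), 047903.
\bibitem{bm} S. L. Braunstein, A. Mann, Noise in Mermin's $n$-particle Bell inequality, Phys. Rev. A 47 (1993), R2427.
\bibitem{bbt} G. Brassard, A. Broadbent, A. Tapp, Recasting Mermin's multi-player game into the framework of pseudo-telepathy, arXiv:quant-ph/0408052.
\bibitem{wang} Q. Wang, W.-L. Qiao, Q. Chen, L.-J. Wang, Effects of coherent and incoherent measurement imperfections on multipartite quantum nonlocality and quantum key distribution, arXiv:2607.13645.
\bibitem{fialik2} I. Fial\'ik, Noise and the magic square game, Quantum Inf. Process., doi:10.1007/s11128-011-0254-x.
\bibitem{shen} B.-Z. Shen, M.-S. Li, Unbounded sequential multipartite nonlocality via violation of Mermin inequality, arXiv:2406.11466.
\bibitem{caa} R. Chaves, L. Aolita, A. Ac\'in, Robust multipartite quantum correlations without complex encodings, Phys. Rev. A 86 (2012), 020301.
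\bibitem{lpbz} W. Laskowski, T. Paterek, \v{C}. Brukner, M. \.Zukowski, Entanglement and communication-reducing properties of noisy $N$-qubit states, arXiv:0906.0860.
\bibitem{caac} R. Chaves, A. Ac\'in, L. Aolita, D. Cavalcanti, Detecting nonlocality of noisy multipartite states with the CHSH inequality, arXiv:1311.4678.
\bibitem{hall} M. J. W. Hall, S. Cheng, Generalising the Horodecki criterion to nonprojective qubit measurements, arXiv:2109.09890.
\bibitem{siddiqui} M. A. Siddiqui, S. Sazim, Mermin and Svetlichny inequalities for non-projective measurement observables, arXiv:2203.07103.
\bibitem{collins} D. Collins, N. Gisin, S. Popescu, D. Roberts, V. Scarani, Bell-type inequalities to detect true $n$-body nonseparability, Phys. Rev. Lett. 88 (2002), 170405.
\bibitem{he} K. He, J. Hou, S. Yang, B. Zheng, Strong stability and maximal violation of the Mermin inequality for commuting von Neumann algebras, arXiv:2611.13981.
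\bibitem{kittaneh} F. Kittaneh, A numerical radius inequality and an estimate for the numerical radius of the Frobenius companion matrix, Studia Math. 158 (2003), 11--17.
\bibitem{we} J. J. Wallman, J. Emerson, Noise tailoring for scalable quantum computation via randomized compiling, Phys. Rev. A 94 (2016), 052325.
\bibitem{zukowski} M. \.Zukowski, Bell theorem involving all settings of measuring apparatus, Phys. Lett. A 177 (1993), 290.
\bibitem{jls} B. D. M. Jones, N. Linden, P. Skrzypczyk, The Hadamard gate cannot be replaced by a resource state in universal quantum computation, arXiv:2312.03515.
\bibitem{dkg} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, M. Gu\c{t}\u{a}, The elusive Heisenberg limit in quantum-enhanced metrology, Nat. Commun. 3 (2012), 1063.
\bibitem{sahu} H. Sahu, Q. Xu, S. Zhou, Achieving the Heisenberg limit using fault-tolerant quantum error correction, arXiv:2601.05457.
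\bibitem{bhc} K. Brown, A. Harrow, I. Chuang, Arbitrarily accurate composite pulse sequences, arXiv:quant-ph/0407022.
\end{thebibliography}

\end{document}
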